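\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\MB}{\mathbf{M}_B^{\mathrm{irr}}}
\newcommand{\MD}{\mathbf{M}_{\mathrm{Dol}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
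\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Imm}{Im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Langlands duals of real loci]{Langlands duals of real loci in moduli spaces of\\ Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\sigma)$ be a Klein surface of genus $\geq 2$. Real Higgs bundles on $X$ form a brane, modelled by the constant sheaf on the stack of real vector bundles. We compute the pairing of this sheaf with the Hecke eigensheaf of every irreducible local system, for all ranks, degrees and topological types. In even rank, when $X$ has real points, the dual brane is in general not supported on the expected fixed locus of the character variety. Its support is a different Lagrangian subvariety, consisting of local systems whose self-duality jumps by symplectic transvections across the real circles. We also find the orientation twist for which the expected duality holds. Both results come from one Koszul complex, which computes the cohomology of Laumon's sheaf over the real locus for an arbitrary local system.
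\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Real loci as branes}
Throughout, $(X,\sigma)$ is a Klein surface: $X$ is a compact connected Riemann surface of genus $g\geq2$ and $\sigma:x\mapsto\bar x$ is an anti-holomorphic involution. Its fixed set $\R X$ consists of $n\geq0$ circles $C_1,\dots,C_n$, which we orient. We fix a rank $r\geq1$ and put $N=r^2(g-1)+1$.

The involution $(F,\varphi)\mapsto(\sigma^*\overline F,-\sigma^*\overline\varphi)$ of the moduli space of Higgs bundles $\MD(r,d)$ fixes an $(A,B,A)$-brane. Schaffhauser and Scognamiglio determined its connected components \cite{SS1,SS2}. For coprime $r,d$ and $n>0$, they are indexed by the Stiefel--Whitney classes $s=w_1(\R F)\in(\Z/2\Z)^n$ with $\sum s_i\equiv d$. On the Betti side the involution becomes $\beta:E\mapsto\sigma^*E^\vee$, whose fixed locus is a twisted character variety \cite{BW,SS1}.

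A main reason for studying these loci is that Langlands duality should take $(A,B,A)$-branes to $(A,B,A)$-branes \cite{KW}. For the involution attached to the compact real form of the structure group, Baraglia and Schaposnik conjectured that the dual of the fixed locus is the fixed locus for the dual group \cite[\S7]{BS}. Biswas, Garc\'ia-Prada and Hurtubise asked how the fixed loci match for a general real form, and compared them in smooth Hitchin fibres \cite{BGH}. Our involution is attached to the split form $\GL_r(\R)$, and the natural guess is that the dual brane is supported on $\Fix(\beta)$.

We formulate the question in terms of sheaves. Let $\R\Bun(r,d,s)$ be the stack of real vector bundles of rank $r$, degree $d$ and class $s$, where $\sum s_i\equiv d$. Over stable real bundles, the brane is the conormal bundle of $\R\Bun(r,d,s)$. Under the dictionary of \cite{NZ}, it is thus represented by a rank one local system $\fo$ on that stack. Let $\MB$ be the moduli space of irreducible local systems of rank $r$ on $X$; it is symplectic of dimension $2N$. A point $E\in\MB$ corresponds to a Hecke eigensheaf $\Aut_E$ on $\Bun_r$ \cite{FGV,Ga}. The fibre of the dual brane at $E$ is therefore the \textit{period}
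\[
P(E,\fo)=R\Gamma_c\big(\R\Bun(r,d,s),\Aut_E\otimes\,\fo\big).
\]
By the \textit{support of the dual brane} we mean the set of $E\in\MB$ with $P(E,\fo)\neq0$.

Let $\eps$ be the orientation sheaf of the real line $\det R\Gamma(X,F)$, and let $\delta_i$ be that of the fibre of $\det F$ at a point $p_i\in C_i$. For $t\in(\Z/2\Z)^n$, put $\delta^t=\bigotimes\delta_i^{t_i}$. We compute the periods for all the local systems $\delta^t$ and $\eps\delta^t$. These include the trivial one.

\subsection{The dual of the real locus}
For a local system $E$, put $W=E\otimes\sigma^*E$. Exchanging the two factors lifts $\sigma$ to an involution of $W$. We call a section \textit{symmetric} or \textit{skew} if it is invariant or anti-invariant, and we write $H^*(X,W)^-$ for the anti-invariant cohomology.

A point $E\in\MB$ is fixed by $\beta$ exactly when $W$ has a non-zero flat section. We call $E$ \textit{real} if that section is symmetric, and \textit{quaternionic} if it is skew. A real $E$ is orthogonal along $\R X$, so the determinants of its monodromies around the circles define a class $w_1(E)\in(\Z/2\Z)^n$.

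Given $s$ and $t$, let $\eta$ be the rank one local system on $\R X$ with monodromy $(-1)^{s_i+t_i+1}$ around $C_i$. Fix a trivialisation of $\eta^{\otimes2}$ and put $V_i=H^0(C_i,E\otimes\eta)$.

\begin{definition}
A \textit{jumping form} on $E$ is a pair $(b,v)$, where $b$ is a skew flat section of $W$ over $X\setminus\R X$ and $v=(v_i)\in\bigoplus V_i$, such that the limits $b^\pm$ of $b$ from the two sides of $C_i$ satisfy
\[
b^+-b^-=v_i\otimes v_i .
\]
We denote by $\bT(s,t)\subset\MB$ the set of $E$ which carry a non-zero jumping form and satisfy $V_i\neq0$ whenever $s_i=1$.
\end{definition}

A non-zero jumping form on an irreducible $E$ identifies $\sigma^*E^\vee$ with $E$ away from $\R X$. Across a real circle, this identification changes by a symplectic transvection if $r$ is even and by a reflection if $r$ is odd (Lemma~\ref{nondeg}). Our main result is proved in Sections~\ref{periods} and~\ref{charvar}.

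\begin{theorem}\label{thmA}
Let $r,d,s,t$ be arbitrary, with $\sum s_i\equiv d \bmod 2$.
\begin{enumerate}
\item For $E\in\MB$, the period $P(E,\eps^r\delta^t)$ is non-zero if and only if $E\in\bT(s,t)$.
\item The set $\bT(s,t)$ is a closed Lagrangian subvariety of $\MB$.
\item If $r$ is even, $\R X\neq\emptyset$ and $g\geq3$, then $\bT(s,t)$ is not contained in $\Fix(\beta)$.
\end{enumerate}
\end{theorem}

For even $r$ and $t=0$, the local system $\eps^r\delta^t$ is trivial. So under the assumptions of (3), the natural guess fails for every topological type of real bundles, and the correct support is $\bT(s,0)$. One more factor of $\eps$ gives the expected answer, together with a rule matching the topological types on the two sides.

\begin{theorem}\label{thmB}
For $E\in\MB$, the period $P(E,\eps^{r+1}\delta^t)$ is non-zero if and only if $E$ is real and
\[
w_1(E)=(r+1)s+rt .
\]
In that case $H^{-j}P(E,\eps^{r+1}\delta^t)\simeq\Lambda^jT_E\Fix(\beta)$ for all $j$.
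\end{theorem}

This exterior algebra is the derived fibre at $E$ of a line bundle on the Lagrangian $\Fix(\beta)$. In odd rank, the untwisted brane is therefore dual to the real local systems with $w_1=0$. Suppose instead that $r$ is even and $d$ is odd, as happens for all coprime pairs of even rank. Then $-1\in\Aut(F)$ acts non-trivially on $\eps\delta^t$, so all the periods in Theorem~\ref{thmB} vanish. In that case the varieties $\bT(s,t)$ are the only supports that occur.

\subsection{A Koszul complex for Laumon's sheaf}
Laumon attached to every local system $E$ of rank $r$, irreducible or not, a complex $\Aut'_E$ on the stack $\Bun'_r$ of bundles $F$ with a non-zero map $\Omega^{r-1}\to F$ \cite{La1,La2}. Here $\Omega$ is the canonical bundle of $X$. Let $\R\Bun'(r,d,s)$ be the stack of real such pairs lying over $\R\Bun(r,d,s)$, and put
\[
\ell=d-r(r-1)(g-1).
\]
The cup product, followed by the Gysin map of $\iota:\R X\to X$, is a graded symmetric pairing
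\[
q:H^a(\R X,E\otimes\eta)\otimes H^{a'}(\R X,E\otimes\eta)\longrightarrow H^{a+a'+1}(X,W)^- .
\]
Form the graded symmetric algebra
\[
K(E)=\Sym H^*(\R X,E\otimes\eta)\otimes\Sym H^*(X,W)^- .
\]
Its differential replaces two factors of the first kind by their image under $q$, in all possible ways. Give weight $1$ to factors of the first kind and weight $2$ to those of the second. Let $K_{\ell,s}(E)$ be the subcomplex spanned by the monomials of weight $\ell$ in which, for each $i$, the number of factors coming from $C_i$ has parity $s_i$.

\begin{theorem}\label{thmC}
For every local system $E$ of rank $r$, every $\ell\geq0$ and every $j$,
\[
H^{j-\ell}_c\big(\R\Bun'(r,d,s),\Aut'_E\otimes\,\eps^r\delta^t\big)\simeq H^j\big(K_{\ell,s}(E)\big).
\]
\end{theorem}

For irreducible $E$ and large $\ell$, the lowest degrees of this complex give the periods of Theorem~\ref{thmA}, and the highest degrees give those of Theorem~\ref{thmB}.

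Theorem~\ref{thmC} is an analogue, for the extension $\C/\R$, of Flicker's integral formula for the Asai $L$-function \cite{Fl}, and we follow his unfolding. The closest geometric precedent is Lysenko's Rankin--Selberg method \cite{Ly}, which corresponds to a split quadratic extension. The general relation between periods and branes is developed in \cite{BZSV}. Lemma~\ref{words} adapts the computation behind the geometric Casselman--Shalika formula (compare \cite{Ng}). Lemma~\ref{springer} is close to Rossmann's real Springer theory \cite{Ro} and to the involution model of the symmetric group \cite{IRS}.

The new ingredient is the contribution of the real circles. It produces the differential of $K(E)$, and with it the transvections. Related exchanges of orthogonal and symplectic data under duality appear in the physics literature \cite{GaW,GuW}.

Our statements about dual branes concern their fibres at irreducible local systems. We do not identify them as objects on the whole stack of local systems, and we treat neither projectively flat connections nor quaternionic vector bundles.

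\section{Real points of moduli stacks}

\subsection{Orientation sheaves}
All sheaves have complex coefficients and are taken in the classical topology. The stacks over which we integrate are quotients of locally compact semialgebraic sets by real linear algebraic groups. Direct images with compact support are defined by approximating classifying spaces (see \cite{BL}), and they satisfy base change, excision and the projection formula. The compactly supported cohomology of a constructible sheaf vanishes above the real dimension of the stack. For a group $G$ with Lie algebra $\mathfrak g$, we have $H_c^{-\dim G-j}([\mathrm{pt}/G])=H_j(BG,\ori\mathfrak g)$.

The local systems $\eps$ and $\delta_i$ make sense for all real coherent sheaves, and they are multiplicative in exact sequences. Twisting $F$ by $x+\bar x$, with $x$ non-real, changes $R\Gamma(X,F)$ by a complex of complex vector spaces, so it preserves $\eps$. Twisting by a point of $C_i$ multiplies $\eps$ by $\delta_i$. A real canonical divisor has even degree on each circle. By Serre duality, we obtain isomorphisms of local systems
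\begin{equation}\label{orient}
\ori\det R\Hom(F,\Omega^k)\simeq\eps\qquad(k\in\Z).
\end{equation}

For a complex valued function $\mu$, let $\be(\mu)$ be the constant sheaf on the closed set $\{\Imm\mu\geq0\}$. A closed half-space has no compactly supported cohomology. Hence $\be(\mu)$ integrates to zero over any real affine space on which $\Imm\mu$ is a non-constant affine function.

\subsection{Hecke eigensheaves}\label{eigen}
Let $\Coh_0$ be the stack of torsion sheaves of length $\ell$, and let $\widetilde\Coh_0$ be the stack of such sheaves with a complete flag of subsheaves. The map
\begin{equation}\label{small}
\widetilde\Coh_0\longrightarrow\Coh_0\times_{X^{(\ell)}}X^\ell
\end{equation}
is a small resolution, so the direct image of the constant sheaf is $\fS_\ell$-equivariant. Laumon's sheaf $\cL_E$ is the $\fS_\ell$-invariant part of the direct image of $E^{\boxtimes\ell}$ from $\widetilde\Coh_0$ to $\Coh_0$.

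We use the following facts from Springer theory (see \cite{La1}). Let $T$ have Jordan type $\lambda(y)$ at each point $y$. A fibre of \eqref{small} over $T$ has complex dimension $(\dim\Aut T-\ell)/2$. Its top cohomology is the product of the Specht modules of the partitions $\lambda(y)$, where a partition with one part gives the trivial module.

Let $\mathcal Q_k$ be the stack classifying the following data:
\begin{itemize}
\item a coherent sheaf $F$ of rank $k$ and a locally free subsheaf $F^0$ of colength $\ell$;
\item a complete flag of subbundles of $F^0$, with isomorphisms $F^0_i/F^0_{i-1}\simeq\Omega^{k-i}$.
\end{itemize}
Its dimension is $k\ell+c_k$, where $c_k=-\sum_{1\leq i<j\leq k}\chi(\Omega^{j-i})$. Write $\kappa:\Omega^{k-1}\to F$ for the first step of the flag. Let $\mu:\mathcal Q_k\to H^1(X,\Omega)=\C$ be the sum of the classes of the extensions $F^0_{i+1}/F^0_{i-1}$, with the trace map normalised to be real. Let $\alpha:\mathcal Q_k\to\Coh_0$ be given by $F/F^0$.

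On the open part of $\mathcal Q_r$ where $F$ is locally free, $\pi=(F,\kappa)$ is a map to $\Bun'_r$. We put
\[
\Aut'_E=\pi_!\big(\alpha^*\cL_E\otimes\be(\mu)\big)[r\ell+c_r].
\]
This is the construction of \cite[\S3.1]{FGV}, which in characteristic zero uses the exponential $\mathcal D$-module in place of $\be$. The two versions agree under the Riemann--Hilbert correspondence. Indeed, rescaling the $i$-th isomorphism by $z^{i-1}$ is a $\C^*$-action which preserves $\pi$ and $\alpha$ and rescales $\mu$. So $(\pi,\mu)_!\alpha^*\cL_E$ is monodromic along $\C$, and its Fourier transform is its Fourier--Sato transform \cite{Br}.

\begin{theorem}[Frenkel--Gaitsgory--Vilonen, Gaitsgory {\cite{FGV,Ga}}]\label{FGV}
For each $E\in\MB$ there is a perverse Hecke eigensheaf $\Aut_E$ on $\Bun_r$ with the following properties.
\begin{enumerate}
\item For large $\ell$, the pullback of $\Aut_E[\ell-N+1]$ to $\Bun'_r$ is $\Aut'_E$.
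\item The pullback of $\Aut_E$ under $F\mapsto F(x)$ is $\det E_x\otimes\Aut_E$.
\item The sheaf $\Aut_E$ is cuspidal. In particular, in each degree its stalks vanish outside an open substack of finite type.
\end{enumerate}
\end{theorem}

\section{Real unfolding}

\subsection{Real torsion sheaves}
Let $\cZ$ be the stack of real torsion sheaves of length $\ell$ equipped with a complete flag of subsheaves, which need not be real. Let $f:\cZ\to X^\ell$ record the supports of the successive quotients. By \eqref{small}, the sheaf
\[
\cS=\mathcal H^{-\ell}(f_!\delta^t)
\]
is $\fS_\ell$-equivariant. For $w\in\fS_\ell$ with $w^2=1$, put $X_w=\{x\in X^\ell\mid x_{w(j)}=\bar x_j\text{ for all }j\}$. We call a connected component of some $X_w$ a \textit{sheet}. A sheet has the form
\[
Y\simeq C_1^{k_1}\times\dots\times C_n^{k_n}\times X^m,\qquad \textstyle\sum k_i+2m=\ell,
\]
and its stabiliser in $\fS_\ell$ is $\prod\fS_{k_i}\times(\fS_2\wr\fS_m)$.

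Let $\cL_Y$ be the external product of the rank one local systems with monodromy $(-1)^{k_i+t_i+1}$ on each factor $C_i$ and trivial monodromy on each factor $X$. The stabiliser acts on $\cL_Y$ in the obvious way, except that each copy of $\fS_2$ acts with an additional sign.

\begin{lem}\label{springer}
The fibres of $f$ have real dimension at most $-\ell$. The sheaf $\cS$ has a filtration whose successive quotients are the $\cL_Y$, each occurring once. Where the $x_j$ are distinct, the resulting isomorphisms $\cS|_Y\simeq\cL_Y$ can be chosen $\fS_\ell$-equivariantly.
\end{lem}

\begin{proof}
Stratify $\cZ$ by the relative position $w$ of the flag $H^0(T_\bullet)$ and its conjugate. To describe a stratum $\cZ_w$ locally over $X^{(\ell)}$, embed a neighbourhood of a real divisor in $\C$, compatibly with conjugation. Then $\cZ$ classifies real $\ell\times\ell$ matrices with an invariant complex flag, modulo $\GL_\ell(\R)$.

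A flag in position $w$ has an adapted basis with $\bar e_j=e_{w(j)}$. These flags therefore form a single orbit. Its stabiliser is $B_w=T_w\ltimes N_w$, with $T_w=(\R^*)^{\ell-2m}\times(\C^*)^m$ and $N_w$ unipotent. Thus
\[
\cZ_w=[(\mathfrak t_w\oplus\mathfrak n_w)/B_w],
\]
and $f$ is the projection to $\mathfrak t_w$, which is the local model of $X_w$. The fibres have dimension $-\ell$. Their compactly supported cohomology is a line in degree $-\ell$, and it vanishes in degree $-\ell-1$ because $H_1(BB_w,\C)=0$. Ordering the strata from open to closed gives a filtration of $\cS$ by rank one local systems on the $X_w$.

It remains to identify them. Take $t=0$ first. If the $x_j$ are distinct, the fibre is $[\mathrm{pt}/T_w]$, and $\cS_x$ is the orientation line of $\End_\R(T)=\R^{\ell-2m}\times\C^m$. The labels of the points give a generator of this line. It changes sign under the exchange of two real points or of two conjugate points, and it is fixed by $\fS_m$.

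The group $N_w$ acts simply transitively on $x+\mathfrak n_w$. So this generator differs from a generator defined on all of $\mathfrak t_w$ by the sign of $\det(\mathrm{ad}\,x\,|\,\mathfrak n_w)$. The roots of $\mathfrak n_w\otimes\C$ are the pairs $i<j$ with $w(i)<w(j)$. They come in conjugate pairs unless $w$ fixes both $i$ and $j$. Hence the generator changes sign across the walls where two real coordinates meet, and across no other wall.

The sign of $\prod_{i<j}\sin\frac{\theta_i-\theta_j}2$ on $(\R/2\pi\Z)^k$ behaves in the same way, both across walls and under permutations. It is a section of the local system with monodromy $(-1)^{k-1}$ in each variable. This proves the lemma for $t=0$.

Finally, $\delta_i$ is pulled back from the orientation sheaf of the fibre of $\cO(\sum x_j)$ at $p_i$. The canonical section of that line is symmetric, and it changes sign exactly when a real coordinate crosses $p_i$.
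\end{proof}

\subsection{From vector bundles to torsion sheaves}
The basic step is a real form of Fourier inversion.

\begin{lem}\label{fourier}
Let $L$ be a real line bundle on $X$. Let $\mathcal B$ be a stack carrying a family $Q$ of real coherent sheaves, a family of maps $\kappa:L\otimes\Omega^{-1}\to Q$ which need not be real, and a function $\mu$. Let $p:\mathcal V\to\mathcal B$ be the stack of real extensions $\xi$ of $Q$ by $L$. Then $p_!\be(\mu+\langle\xi,\kappa\rangle)$ is supported on the closed locus where $\kappa$ is real. On that locus it equals
\[
\be(\mu)\otimes\ori\det R\Hom(Q,L)\,[\chi(Q,L)].
\]
\end{lem}

\begin{proof}
The stack $\mathcal V$ is the quotient of one real vector bundle by another, with fibres $[\Ext^1_\R(Q,L)/\Hom_\R(Q,L)]$. By Serre duality, the linear form $\xi\mapsto\Imm\langle\xi,\kappa\rangle$ vanishes exactly when $\kappa$ is real. Where it does not vanish, the fibre integral is zero. Where it does, apply the projection formula.
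\end{proof}

Let $\cY_k^+$ be the stack classifying a point of $\mathcal Q_k$, a real structure on $F$, and a chain $F^0\subset F^1\subset\dots\subset F^\ell=F$ with $F^j/F^{j-1}\simeq\cO_{x_j}$. Let $\cY_k\subset\cY_k^+$ be the closed part where $\kappa$ is real. Let $\cY_k^\circ\subset\cY_k$ be the open part where $F$ is locally free. We have $\cY_0^+=\cY_0=\cZ$, and we write $f$ for all the maps to $X^\ell$.

Dividing by the image of $\kappa$ makes $\cY_{k+1}$ the stack of real extensions by $\Omega^k$ over $\cY_k^+$. Lemma~\ref{fourier} and \eqref{orient} give, by induction on $k$,
\begin{equation}\label{unfold}
f_!\big(\be(\mu)\otimes\eps^k\delta^t|_{\cY_k}\big)[k\ell+c_k]\simeq f_!\big(\delta^t|_\cZ\big).
\end{equation}
The chain enters only through base change along \eqref{small}. So \eqref{unfold} is $\fS_\ell$-equivariant, and it remains true over any open substack of $\Coh_0$. We need its analogue for $\cY_k^\circ$.

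Fix $x\in X^\ell$ and a point of $\cY_k^\circ$ above it. Saturating the flag of $F^0$ gives a flag of each $F^j$, with quotients $\Omega^{k-i}(D_i^j)$. The tuple of divisors $D^j$ is obtained from $D^{j-1}$ by adding $x_j$ to one entry, say the $i_j$-th. We stratify the fibre by the \textit{word} $(i_1,\dots,i_\ell)$. A tuple $D$ is \textit{dominant} if $D_1\leq\dots\leq D_k$. A word is \textit{admissible} if every $D^j$ is dominant and every entry of $D^\ell$ is real.

\begin{lem}\label{words}
Let $\fo$ be a rank one local system on the stratum of a word. If the word is admissible, the compactly supported cohomology of $\be(\mu)\otimes\fo$ on that stratum is a line in degree $(k-1)\ell+c_k$. Otherwise it is zero.
\end{lem}

\begin{proof}
All the fibrations below have contractible fibres, so $\fo$ descends along them and can be ignored. Given $F^j$ with its flag, the subsheaf $F^{j-1}$ corresponds to a hyperplane in the fibre at $x_j$. That hyperplane must contain step $i_j-1$ of the flag but not step $i_j$. Such hyperplanes form a complex affine space $A_j$ of dimension $k-i_j$.

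If $D^j$ is dominant, the class of the extension $F^j_{i+1}/F^j_{i-1}$ lies in the space $H^1(\Omega(D_i^j-D_{i+1}^j))$, which maps to $H^1(\Omega)$. Let $\mu^j$ be the sum of the images, so that $\mu^0=\mu$. If $D^{j-1}$ and $D^j$ are both dominant, then $\mu^{j-1}=\mu^j$ by functoriality of extension classes.

\textbf{Case 1.} Some $D^j$ is not dominant. Take the first such $j$ and put $i=i_j$. Then $\mu=\mu^{j-1}$, and the divisor $D=D_i^{j-1}-D_{i+1}^{j-1}$ has multiplicity zero at $x_j$. On $A_j$, all the terms of $\mu^{j-1}$ except the $i$-th are constant. The $i$-th extension class varies by the coboundary
\[
\Omega(D+x_j)|_{x_j}\longrightarrow H^1(\Omega(D)).
\]
The composite of this coboundary with the map to $H^1(\Omega)$ is the residue, which is an isomorphism. So $\mu^{j-1}$ is a non-constant complex affine function on $A_j$. Integrating over $A_1,\dots,A_j$ in turn gives zero.

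\textbf{Case 2.} Every $D^j$ is dominant. Put $D=D^\ell$ and $d_i=\deg D_i$. Since $\mu=\mu^\ell$, integration over the $A_j$ raises degrees by $2\sum(k-i)d_i$. It leaves the stack of real bundles $F$ with a complex flag of type $D$ such that $\kappa$ is real. This stack is empty unless $D_1$ is real.

Apply Lemma~\ref{fourier} with $L=\Omega^{k-1}(D_1)$ and $Q=F/F_1$. This leads to the stack of the same kind for $(D_2,\dots,D_k)$. By induction the result is zero unless all the $D_i$ are real. If they are, it is a line in degree
\[
-\sum_{i<j}\chi\big(\Omega^{j-i}(D_i-D_j)\big)=c_k-\sum_i(k+1-2i)d_i .
\]
Adding $2\sum(k-i)d_i$ gives $(k-1)\ell+c_k$.
\end{proof}

By Lemma~\ref{words}, the equivariant complex
\[
\cK_k=f_!\big(\be(\mu)\otimes\eps^k\delta^t|_{\cY_k^\circ}\big)[(k-1)\ell+c_k]
\]
is a sheaf. The inclusion $\cY_k^\circ\subset\cY_k$ and \eqref{unfold} give an equivariant map $\cK_k\to\cS$.

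\begin{prop}\label{embed}
The map $\cK_k\to\cS$ is injective. If $E$ has rank $k$, then
\[
R\Gamma\big(X^\ell,(\cS/\cK_k)\otimes E^{\boxtimes\ell}\big)^{\fS_\ell}=0 .
\]
\end{prop}

\begin{proof}
An admissible word amounts to a standard Young tableau at each point $y$ of the divisor $\sum x_j$. The shapes $\lambda(y)$ must have at most $k$ rows and satisfy $\lambda(y)=\lambda(\bar y)$. Let $\nu_k(x)$ be the number of such collections of tableaux, so that $\dim(\cK_k)_x=\nu_k(x)$. For $k>\ell$, the Robinson--Schensted correspondence identifies $\nu_k(x)$ with the number of involutions $w$ such that $x\in X_w$. By Lemma~\ref{springer}, this number is $\dim\cS_x$.

By Lemma~\ref{fourier}, $\cK_k$ is the contribution to $\cK_{k+1}$ of the open set where $\kappa$ vanishes nowhere. In each fibre, this set and its complement are unions of strata, and all strata contribute in the same degree. So $\cK_k\to\cK_{k+1}$ is injective, and it commutes with the maps to $\cS$. To prove the first assertion, it now suffices to show that $\cK_k\to\cS$ is onto for $k>\ell$. We must therefore check that a fibre of $\cY_k\setminus\cY_k^\circ$ contributes only in degrees below $(k-1)\ell+c_k$.

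Let $T$ be the torsion of $F$, of length $m\geq1$. Put $T^j=T\cap F^j$ and $G^j=F^j/T^j$. Stratify by the set of steps at which $T^j$ grows and by the word of the chain $G^\bullet$. After choosing a real splitting $F=G^\ell\oplus T$, the chain $F^\bullet$ is given by a compatible system of maps $\phi_j:G^j\to T/T^j$. These systems form a complex vector space $H$ of dimension $km$. Indeed, as $j$ decreases, each step involving $T$ requires the choice of a lift, which has $k$ parameters, and the other steps require no choice.

The same count applies to the chain of first steps of the flags and to the quotient chain. Hence $H$ maps onto the corresponding space for the chain of first steps. The image of the map
\begin{equation}\label{restr}
H\longrightarrow\Hom(\Omega^{k-1},T),\qquad\phi\longmapsto\phi_0\circ\kappa,
\end{equation}
thus depends only on $T^\bullet$ and on the word. Let $H'$ be the preimage of the real homomorphisms. For fixed $T^\bullet$, we are integrating over a bundle with fibres $[H'/\Hom_\R(G^\ell,T)]$ over the stratum of the word. By Lemma~\ref{words}, only admissible words contribute.

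An admissible word has $D_1=0$, because $k>\ell$. So \eqref{restr} is onto and $\dim_\R H'=(2k-1)m$. The result for fixed $T^\bullet$ therefore lies in degree
\[
(k-1)(\ell-m)+c_k+(2k-1)m-km=(k-1)\ell+c_k .
\]
By Lemma~\ref{springer}, the stack of the $T^\bullet$ has dimension at most $-m<0$. This gives the required bound, and injectivity follows.

Next, stratify a fibre of $\cZ$ by Jordan type. The types that occur satisfy $\lambda(y)=\lambda(\bar y)$, and each has a unique real form. By the facts recalled in Section~\ref{eigen}, each type contributes in degrees $\leq-\ell$. In degree $-\ell$ it contributes at most the product of the Specht modules of the $\lambda(y)$.

The map $\cK_k\to\cS$ factors through the contribution of the open set where every $\lambda(y)$ has at most $k$ parts. That contribution has dimension at most $\nu_k(x)$, so its image is exactly $(\cK_k)_x$. Every constituent of $(\cS/\cK_k)_x$ therefore involves a partition with more than $k$ parts. The corresponding Schur functor kills a vector space of dimension $k$. Hence the invariant part of the direct image of $(\cS/\cK_k)\otimes E^{\boxtimes\ell}$ on $X^{(\ell)}$ is zero.
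\end{proof}

\subsection{Gluing the sheets}
Locally, two distinct sheets $Y\subset X_w$ and $Y'\subset X_{w'}$ are linear subspaces. If they meet, their intersection has codimension $c$ in each, where $\ell-c$ is the number of cycles of $ww'$. The complex $R\mathcal Hom(\cL_Y,\cL_{Y'})$ is then a rank one local system on $Y\cap Y'$, placed in degree $c$.

It follows that $\Hom(\cL_Y,\cL_{Y'})=0$. It also follows that $\Ext^1(\cL_Y,\cL_{Y'})=0$ unless the sheets meet and $ww'$ is a transposition. In that case one of the two involutions is obtained from the other by pairing two fixed indices whose points lie on the same circle. We write $Y\to Y'$ if $w'$ is the one with the extra pair. Then $Y\cap Y'$ is connected, so $\Ext^1$ has dimension at most one.

\begin{lem}\label{glue}
The sheaf $\cS$ has a decreasing equivariant filtration $\cS^{\geq m}$ such that $\gr^m\cS$ is the sum of the $\cL_Y$ over the sheets with $m$ conjugate pairs. For every $Y\to Y'$, the resulting class in $\Ext^1(\cL_Y,\cL_{Y'})$ is non-zero.
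\end{lem}

\begin{proof}
Suppose that $Y\to Y'$ and let $x$ be a general point of $Y\cap Y'$. Near $x$, the stratification of $\cZ$ is modelled on the case $\ell=2$, where the non-real flags are open and dense. So $\cL_{Y'}$ precedes $\cL_Y$ in the filtration of Lemma~\ref{springer}, and near $x$ there is an exact sequence
\begin{equation}\label{wall}
0\longrightarrow\cL_{Y'}\longrightarrow\cS\longrightarrow\cL_Y\longrightarrow0 .
\end{equation}
Two consecutive terms of a filtration can be exchanged when the relevant $\Ext^1$ vanishes. We can therefore sort the filtration by decreasing $m$, and each $\gr^m$ splits. The subsheaf $\cS^{\geq m}$ consists of the sections supported on the sheets with at least $m$ pairs, so it is equivariant.

Suppose that \eqref{wall} splits near $x$. The splitting is unique, so it commutes with the transposition $ww'$, which fixes $x$. This transposition acts by $+1$ on $(\cL_Y)_x$ and by $-1$ on $(\cL_{Y'})_x$.

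Now $\cY_1^\circ$ is the union of all the sheets, so $\cK_1$ is a rank one local system on this union. It embeds in $\cS$ by Proposition~\ref{embed}. A local generator of $\cK_1$ is non-zero on both $Y\setminus Y'$ and $Y'\setminus Y$, so its germ at $x$ has a non-zero component in each summand. But it spans a line which is stable under $ww'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We have $\det F\simeq\Omega^{r(r-1)/2}(\sum x_j)$. So bundles of class $s$ correspond to the sheets with $k_i\equiv s_i$ for all $i$. These sheets are disjoint from the others, and we write $\cS_s$ for the corresponding summand of $\cS$. By base change and Proposition~\ref{embed},
\[
R\Gamma_c\big(\R\Bun'(r,d,s),\Aut'_E\otimes\,\eps^r\delta^t\big)\simeq R\Gamma\big(X^\ell,\cS_s\otimes E^{\boxtimes\ell}\big)^{\fS_\ell}[\ell].
\]

We construct a model of $\cS_s$. Let $\mathcal A$ be the de Rham complex of $\eta$, viewed as a complex of sheaves on $X$. Let $\mathcal D$ be the complex of currents on $X$, placed on $\{(x,\bar x)\}\subset X^2$, with $\fS_2$ acting by $-\sigma^*$. Since $\sigma$ reverses the orientation of $X$, the map
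\[
\mathcal A\boxtimes\mathcal A\longrightarrow\mathcal D[1],\qquad a\boxtimes a'\longmapsto\iota_*(a\wedge a'),
\]
is equivariant. Consider
\[
\bigoplus_{k+2m=\ell}\mathrm{Ind}_{\fS_k\times(\fS_2\wr\fS_m)}^{\fS_\ell}\big(\mathcal A^{\boxtimes k}\boxtimes\mathcal D^{\boxtimes m}\big).
\]
Add to its differential the sum of the above maps over all pairs of factors $\mathcal A$. The square is still zero, because these maps have odd degree. Let $\mathcal C$ be the summand where $k_i\equiv s_i$ for all $i$.

Filtered by $m$, the complex $\mathcal C$ has graded pieces that resolve the $\gr^m\cS_s$. So it is quasi-isomorphic to a sheaf. Its extension class for $Y\to Y'$ is restriction to $Y\cap Y'$ followed by the Gysin map, and this class is non-zero.

By Lemma~\ref{glue}, each extension class of $\cS_s$ is a non-zero multiple of the corresponding class of $\mathcal C$. By equivariance, the factor $\gamma_i(\mathbf k)$ depends only on the type $\mathbf k=(k_1,\dots,k_n)$ of $Y$ and on the circle $C_i$ involved.

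In any filtered sheaf, the composite $\gr^m\to\gr^{m+1}[1]\to\gr^{m+2}[2]$ is zero. Pair two points on $C_i$ and two points on $C_j$, with $i\neq j$. This can be done in two orders. Each order gives a non-zero Yoneda product, since locally it is the external product of two generators. The two products cancel both in $\mathcal C$ and in $\cS_s$, so
\[
\gamma_i(\mathbf k)\,\gamma_j(\mathbf k-2e_i)=\gamma_j(\mathbf k)\,\gamma_i(\mathbf k-2e_j).
\]
Thus the product of the $\gamma_i$ along a descending path from $\mathbf k$ to the minimal type is independent of the path. Rescaling the $\cL_Y$ by these products makes every $\gamma_i$ equal to $1$.

Since $\Ext^1(\gr^m,\gr^{m'})=0$ for $m'\geq m+2$, descending induction on $m$ now gives an isomorphism $\cS_s\simeq\mathcal C$ lifting the identification of graded pieces. It is equivariant where the $x_j$ are distinct. It is then equivariant everywhere, because $\cS_s$ has no section supported on the complement of that set.

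By the K\"unneth formula, $R\Gamma(X^\ell,\mathcal C\otimes E^{\boxtimes\ell})^{\fS_\ell}$ is computed by a complex defined like $K_{\ell,s}(E)$, with forms and currents in place of their cohomology. Choose a quasi-isomorphism from $H^*(\R X,E\otimes\eta)$ to the complex of forms, circle by circle. Choose another from the complex of anti-invariant $W$-valued currents to $H^*(X,W)^-$. Composing the pairing first with one and then with the other gives a zigzag of filtered quasi-isomorphisms ending at $K_{\ell,s}(E)$.
\end{proof}

\section{Periods of Hecke eigensheaves}\label{periods}

Let $E$ be irreducible, and put $P^+=P(E,\eps^{r+1}\delta^t)$ and $P^-=P(E,\eps^r\delta^t)$. By Theorem~\ref{FGV}(3), both complexes are bounded above. By Theorem~\ref{FGV}(2), twisting by $x+\bar x$ shows that they do not change when $d$ is replaced by $d+2r$. We may therefore take $\ell$ as large as we wish.

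For large $\ell$, we have $\Ext^1(\Omega^{r-1},F)=0$ on an open substack outside which $\Aut_E$ has zero stalks. Over it, $\R\Bun'(r,d,s)$ is the complement of the zero section in a real vector bundle of rank $\ell-N+1$ with orientation sheaf $\eps$. Theorems~\ref{thmC} and~\ref{FGV}(1) give a distinguished triangle
\begin{equation}\label{triangle}
K_{\ell,s}(E)[\ell]\longrightarrow P^+\longrightarrow P^-[\ell-N+1]\longrightarrow .
\end{equation}

Write $U^a=H^a(X,W)^-$. By Schur's lemma, $U^0$ is a line if $E$ is quaternionic and is zero otherwise. Since $\sigma$ reverses the orientation, $U^2$ is a line if $E$ is real and is zero otherwise. The Lefschetz number of $\sigma$ on $H^*(X,W)$ vanishes, because $\R X$ is a union of circles. Hence
\begin{equation}\label{dimU}
\dim U^1=N-1+\dim U^0+\dim U^2 .
\end{equation}

\subsection{The highest degrees}

\begin{proof}[Proof of Theorem \ref{thmB}]
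For fixed $j$ and large $\ell$, the triangle \eqref{triangle} gives $H^{-j}P^+\simeq H^{\ell-j}K_{\ell,s}(E)$. Define the \textit{codegree} of a monomial as its weight minus its degree. All generators have non-negative codegree. Those of codegree zero come from $U^2$ and from $H^1(\R X,E\otimes\eta)$, and the latter are odd.

\textbf{Case 1.} Assume that $E$ is not real. Then $U^2=0$, so monomials of a given codegree have bounded weight. Hence $P^+=0$.

\textbf{Case 2.} Assume that $E$ is real. Then $U^0=0$ and $U^2=\C u$. In bounded codegree and large weight, every monomial is divisible by $u$, so we may invert $u$. Filter by the number of factors from $U^1$. The differential of the associated graded complex is contraction with
\[
q:H^0(\R X,E\otimes\eta)\otimes H^1(\R X,E\otimes\eta)\longrightarrow\C u .
\]
This is the Poincar\'e pairing of the orthogonal local system $E\otimes\eta$, so it is perfect. The contraction makes $\Sym H^0\otimes\Lambda H^1$ a Koszul complex whose cohomology is the line $\det H^1$.

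The elements of $\det H^1\otimes\Lambda U^1\otimes\C[u^{\pm1}]$ are cocycles for the full differential, so they give the whole cohomology. They have the parities prescribed by $s$ exactly when $\dim V_i\equiv s_i$ for all $i$.

An orthogonal transformation $h$ has determinant $(-1)^{\mathrm{rk}(h-1)}$. Applying this to the monodromy of $E\otimes\eta$ gives
\[
\dim V_i\equiv r+w_1(E)_i+r(s_i+t_i+1) \pmod 2 .
\]
The condition is therefore $w_1(E)=(r+1)s+rt$, and when it holds $H^{-j}P^+\simeq\Lambda^jU^1$. Finally, the symmetric flat section identifies $\End E$ with $W$, and it identifies the differential of $\beta$ with minus the involution of $H^1(X,W)$. So $U^1=T_E\Fix(\beta)$.
\end{proof}

\subsection{The lowest degrees}
We now know that $P^+$ is bounded. So \eqref{triangle} gives
\begin{equation}\label{bottom}
H^{j-N}P^-\simeq H^jK_{\ell,s}(E)\qquad\text{for fixed $j$ and large $\ell$.}
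\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
The graded dual of $K(E)$ is a free graded commutative algebra, and its differential is the derivation dual to $q$. Put $V=\bigoplus V_i$. The homology in degree zero is the coordinate ring $A$ of the scheme
\[
Z=U^0\times\{v\in V\mid q(v,v)=0\}.
\]
The homology in each degree is a finitely generated $A$-module. Consider the exact sequence
\[
0\to H^0(X,W)\to H^0(X\setminus\R X,W)\to H^0(\R X,W)\xrightarrow{\ \iota_*\ }H^1(X,W),
\]
in which the middle map is the jump $b^+-b^-$. It shows that $q(v,v)=0$ exactly when $v$ is part of a jumping form; a section with jumps $v_i\otimes v_i$ can be made skew by averaging. So $Z$ has a non-zero point if and only if $E$ has a non-zero jumping form.

If $Z$ has no non-zero point, then $A$ is finite dimensional. Each homology group then vanishes in large weight, and $P^-=0$ by \eqref{bottom}. If $V_i=0$ for some $i$ with $s_i=1$, then $H^*(C_i,E\otimes\eta)=0$. So $K_{\ell,s}(E)=0$, and again $P^-=0$.

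Conversely, let $E\in\bT(s,t)$ and let $(b_0,v)$ be a non-zero point of $Z$. Let $h$ be a function that does not vanish there and is either a linear form on $U^0$ or the square of a linear form on some $V_i$.

For each $i$ with $s_i=1$ and $v_i=0$, replace $v_i$ by $\epsilon_iv_i'$, where $v'_i\in V_i$ is non-zero and $\epsilon_i$ is a new variable with $\epsilon_i^2=0$. Since $q(v,v)=\sum q(v_i,v_i)$, we obtain a point of $Z$ with values in $\C[\epsilon_i]/(\epsilon_i^2)$. For suitable linear forms $z_i$ on the $V_i$, no function $h^a\prod_{s_i=1}z_i$ with $a\geq0$ vanishes at this point. So $A$ is non-zero in parity $s$ and in every large weight $\ell\equiv\sum s_i$. By \eqref{bottom}, $H^{-N}P^-\neq0$.
\end{proof}

\section{Jumping forms and character varieties}\label{charvar}

\subsection{Local structure}
Let $(b,v)$ be a jumping form. Since $b$ is skew, along $C_i$ we can write
\[
b^\pm=\omega_i\pm\tfrac12v_i\otimes v_i ,
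\]
where $\omega_i$ is a flat section of $\Lambda^2E$.

\begin{lem}\label{nondeg}
If $E$ is irreducible and $(b,v)\neq0$, then $b$ is non-degenerate. Up to the rescaling $(b,v)\mapsto(z^2b,zv)$, the local system $E$ has only finitely many jumping forms.
\end{lem}

\begin{proof}
View $b$ as a map $\sigma^*E^\vee\to E$. We claim that $v_i\in\im b^\pm$. If $v_i=\omega_i(\phi)$, then $\phi(v_i)=0$, so $b^\pm(\phi)=v_i$. If $v_i\notin\im\omega_i$, apply $b^\pm$ to an element of $\ker\omega_i$ that does not vanish on $v_i$. This proves the claim.

Both $b^+$ and $b^-$ therefore have image $\im\omega_i+\C v_i$. So the image of $b$ extends to a local subsystem of $E$ on all of $X$. It is non-zero, hence equal to $E$. The jumping forms form an affine cone on which $\det b(x)$ vanishes only at the origin, so this cone has dimension at most one.
\end{proof}

If $r$ is even, it follows that $\omega_i$ is symplectic and that $b^+(b^-)^{-1}$ is a transvection along $v_i$. If $r$ is odd, then $\omega_i$ has corank one, $v_i\notin\im\omega_i$, and $b^+(b^-)^{-1}$ is a reflection. In either case, the possible pairs $(\omega_i,v_i)$ with $v_i\neq0$ form a single $\GL_r(\C)$-orbit. Those with $v_i=0$ form at most one orbit.

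Let $\Sigma=X/\sigma$. Let $\widetilde G$ be the extension of $\Z/2\Z$ by $\GL_r(\C)$ generated by an element $\jmath$ with $\jmath^2=-1$ and $\jmath h\jmath^{-1}={}^th^{-1}$. A local system on $X\setminus\R X$ with a non-degenerate skew flat section $b$ is the same as a representation $\pi_1\Sigma\to\widetilde G$ lifting the orientation character. The two sides of $C_i$ carry dual local systems. So extending the local system across $C_i$ amounts to prescribing the non-degenerate flat tensor $b^+$ along $C_i$.

\subsection{The Lagrangian}

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
In an algebraic family of local systems, non-zero jumping forms up to rescaling form a closed subscheme of a weighted projective bundle. The conditions $V_i\neq0$ are closed as well. So $\bT(s,t)$ is closed.

For $I\subset\{1,\dots,n\}$, let $\bT_I$ be the moduli stack of triples $(E,b,v)$ with $E$ irreducible, $b\neq0$, and $v_i\neq0$ exactly for $i\in I$. Its automorphism groups are finite. By Lemma~\ref{nondeg}, so are its fibres over $\MB$.

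If $v_i=0$ and $0\neq v_i'\in V_i$, we can deform a triple by regluing along $C_i$ with the tensor $\omega_i+\frac12z^2v_i'\otimes v_i'$. Hence $\bT(s,t)$ is the closure of the union of the images of those $\bT_I$ for which $I$ contains every $i$ with $s_i=1$. It suffices to show that each $\bT_I$ has dimension at least $N$ at every point and has isotropic image.

The group $\pi_1\Sigma$ has $g+1$ generators, including the $n$ boundary loops. Its single relation is the product of the boundary loops and of commutators or squares of the other generators. For each circle, the choice of $(\omega_i,v_i)$ in its orbit, together with a compatible monodromy, has $r^2$ parameters. So has each of the other generators. Every factor of the relation has determinant $\pm1$, so locally the relation imposes at most $r^2-1$ equations. Dividing by $\GL_r(\C)$ gives
\[
\dim\bT_I\geq(g+1)r^2-(r^2-1)-r^2=N .
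\]

Now take a small family in $\bT_I$, viewed as a family of flat connections on a fixed smooth bundle. The pairs $(\omega_i,v_i)$ stay in one orbit, so after a gauge transformation they are independent of the parameter. Write $b=(a\otimes1)b_0$, where $b_0$ is the initial form. The automorphism $a$ is close to $1$ and equals $1$ along $\R X$. Since $b$ and $b_0$ are skew, $(a\otimes1)b_0=(1\otimes\sigma^*a)b_0$. So the gauge transformation $\sqrt a$ takes $b_0$ to $b$. It is continuous and piecewise smooth, so it does not affect the symplectic pairing.

We may thus assume that $b$ is independent of the parameter. A variation $\theta$ of the connection then satisfies $(\theta\otimes1+1\otimes\sigma^*\theta)b=0$ away from $\R X$. For two such variations, the form $\mathrm{tr}(\theta_1\wedge\theta_2)$ is $\sigma$-invariant. Its integral over $X$ vanishes because $\sigma$ reverses the orientation.
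\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(3)]
We first construct a Zariski dense representation $\pi_1\Sigma\to\SL_2(\C)$ that sends the $i$-th boundary loop to $(-1)^{s_i+t_i+1}$ times a unipotent element. The relation contains a square, a commutator, or a product of two consecutive boundary loops. Set the generators of that block aside. Since $g+1\geq4$, at least two generators remain.

Choose the remaining generators generically, subject to the conditions on boundary loops. They generate a Zariski dense subgroup, and their part of the relation has trace different from $\pm2$. An element with such a trace is a square, a commutator, and either sign times a product of two unipotent elements. So the relation can be solved with the generators set aside.

Since $r$ is even, the $(r-1)$-th symmetric power is a symplectic local system on $\Sigma$. Let $\omega$ be its symplectic bivector. Its monodromy around $C_i$ has an eigenvector $v_i$ with eigenvalue $(-1)^{s_i+t_i+1}$. Pull this local system back to $X\setminus\R X$, where it is irreducible on each component. Then glue along $C_i$ with $b^+=\omega+\frac12v_i\otimes v_i$. The result $E$ lies in $\bT(s,t)$.

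Suppose that $E\in\Fix(\beta)$. Then $W$ has a non-zero flat section on $X$, which is symmetric or skew. By Schur's lemma, it is proportional to $b$ on each component of $X\setminus\R X$. But the tensors $\omega\pm\frac12v_i\otimes v_i$ are neither symmetric nor skew. This is a contradiction.
\end{proof}

At sufficiently non-degenerate points of $\bT(s,t)$, the period again has the size of the derived fibre of a line bundle on a Lagrangian.

\begin{prop}
Let $r\geq2$ and let $E\in\bT(s,t)$ be irreducible on each component of $X\setminus\R X$. Assume that $E$ has a non-zero jumping form $(b,v)$ with $V_i=\C v_i$ for all $i$. Then
\[
\dim H^{j-N}P(E,\eps^r\delta^t)=\binom Nj\qquad\text{for all }j.
\]
\end{prop}

\begin{proof}
Let $I=\{i\mid v_i\neq0\}$. It contains every $i$ with $s_i=1$. If $I$ is empty, then $E$ is quaternionic and $K(E)=\Sym U^0\otimes\Lambda U^1$. The result follows from \eqref{dimU} and \eqref{bottom}.

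Otherwise $E\notin\Fix(\beta)$, by the argument of the previous proof. So $U^0=U^2=0$ and $\dim U^1=N-1$. The skew flat sections over $X\setminus\R X$ are the multiples of $b$. Hence the only linear relation among the classes $q(v_i,v_i)$, $i\in I$, is that their sum is zero.

The dual of $K(E)$ is therefore the Koszul complex of the regular sequence $z_i^2-z_{i_0}^2$, $i\in I\setminus\{i_0\}$, in $\C[z_i\mid i\in I]$, tensored with an exterior algebra. That algebra has $N-|I|$ generators coming from $U^1$ and $|I|$ generators coming from $H^1(\R X,E\otimes\eta)$. The quotient ring is one-dimensional in each parity supported on $I$ and each large compatible weight. We conclude by \eqref{bottom}.
\end{proof}

\begin{thebibliography}{BZSV}

\bibitem[BW]{BW} T.~J. Baird and M.~L. Wong, \textit{E-polynomials of character varieties for real curves}, arXiv:2006.01288.

\bibitem[BS]{BS} D.~Baraglia and L.~P. Schaposnik, \textit{Real structures on moduli spaces of Higgs bundles}, Adv. Theor. Math. Phys. \textbf{20} (2016).

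\bibitem[BZSV]{BZSV} D.~Ben-Zvi, Y.~Sakellaridis and A.~Venkatesh, \textit{Relative Langlands duality}, arXiv:2409.04677.

\bibitem[BL]{BL} J.~Bernstein and V.~Lunts, \textit{Equivariant sheaves and functors}, Lecture Notes in Math. \textbf{1578}, Springer, 1994.

\bibitem[BGH]{BGH} I.~Biswas, O.~Garc\'ia-Prada and J.~Hurtubise, \textit{Higgs bundles, branes and Langlands duality}, Comm. Math. Phys. \textbf{365} (2019).

\bibitem[Br]{Br} J.-L. Brylinski, \textit{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986).

\bibitem[Fl]{Fl} Y.~Flicker, \textit{Twisted tensors and Euler products}, Bull. Soc. Math. France \textbf{116} (1988).

\bibitem[FGV]{FGV} E.~Frenkel, D.~Gaitsgory and K.~Vilonen, \textit{On the geometric Langlands conjecture}, J. Amer. Math. Soc. \textbf{15} (2002).

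\bibitem[GaW]{GaW} D.~Gaiotto and E.~Witten, \textit{S-duality of boundary conditions in $\mathcal N=4$ super Yang--Mills theory}, Adv. Theor. Math. Phys. \textbf{13} (2009).

\bibitem[Ga]{Ga} D.~Gaitsgory, \textit{On a vanishing conjecture appearing in the geometric Langlands correspondence}, Ann. of Math. \textbf{160} (2004).

\bibitem[GuW]{GuW} S.~Gukov and E.~Witten, \textit{Rigid surface operators}, Adv. Theor. Math. Phys. \textbf{14} (2010).

\bibitem[IRS]{IRS} N.~F.~J. Inglis, R.~W. Richardson and J.~Saxl, \textit{An explicit model for the complex representations of $S_n$}, Arch. Math. \textbf{54} (1990).

\bibitem[KW]{KW} A.~Kapustin and E.~Witten, \textit{Electric-magnetic duality and the geometric Langlands program}, Commun. Number Theory Phys. \textbf{1} (2007).

\bibitem[La1]{La1} G.~Laumon, \textit{Correspondance de Langlands g\'eom\'etrique pour les corps de fonctions}, Duke Math. J. \textbf{54} (1987).

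\bibitem[La2]{La2} G.~Laumon, \textit{Faisceaux automorphes pour $GL(n)$: la premi\`ere construction de Drinfeld}, arXiv:alg-geom/9511004.

\bibitem[Ly]{Ly} S.~Lysenko, \textit{Local geometrized Rankin--Selberg method for $GL(n)$}, Duke Math. J. \textbf{111} (2002); \textit{Global geometrised Rankin--Selberg method for $GL(n)$}, arXiv:math/0108208.

\bibitem[NZ]{NZ} D.~Nadler and E.~Zaslow, \textit{Constructible sheaves and the Fukaya category}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem[Ng]{Ng} B.~C. Ng\^o, \textit{Preuve d'une conjecture de Frenkel--Gaitsgory--Kazhdan--Vilonen pour les groupes lin\'eaires g\'en\'eraux}, Israel J. Math. \textbf{120} (2000).

\bibitem[Ro]{Ro} W.~Rossmann, \textit{Nilpotent orbital integrals in a real semisimple Lie algebra and representations of Weyl groups}, Progr. Math. \textbf{92}, Birkh\"auser, 1990.

\bibitem[SS1]{SS1} F.~Schaffhauser and T.~Scognamiglio, \textit{Real Bialynicki-Birula flows in moduli spaces of Higgs bundles}, arXiv preprint, July 2025.

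\bibitem[SS2]{SS2} F.~Schaffhauser and T.~Scognamiglio, \textit{Connected components of real loci in moduli spaces of vector and Higgs bundles over a Klein surface}, arXiv:2607.20161.

\end{thebibliography}

\end{document}
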